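\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[Compression without normal cube paths]{Hilbert space compression and exactness without normal cube paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campbell and Niblo that finite dimensional CAT(0) cube complexes have Hilbert space compression $1$. Each hyperplane is weighted by the distance from a vertex to one of its half spaces, and the only geometric step is to observe that hyperplanes of equal positive weight cross. The same observation gives a direct proof that a group acting properly and co-compactly on a CAT(0) cube complex is exact.
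\end{abstract}

\maketitle

\section*{Introduction}

A discrete group $G$ is called exact when forming reduced crossed products by $G$ takes short exact sequences to short exact sequences. By a theorem of Kirchberg and Wassermann \cite{KW} this is equivalent to exactness of the $C^*$-algebra $C^*_r(G)$. Guentner and Kaminker \cite{GK} related the property to Hilbert space compression, a number in $[0,1]$ which records how nearly a metric space embeds quasi-isometrically in Hilbert space. They proved that a finitely generated group of compression greater than $1/2$ is exact, and that the free group of rank two has compression $1$. Campbell and Niblo \cite{CN} passed from trees to cube complexes, with the following results.

\begin{thmA}[Campbell, Niblo]
Every unbounded, finite dimensional CAT(0) cube complex has Hilbert space compression $1$.
\end{thmA}

\begin{thmB}[Campbell, Niblo]
Every group which acts properly and co-compactly on a CAT(0) cube complex is exact.
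\end{thmB}

Unboundedness is needed only for the compression to be defined, and the complex in Theorem A need not be locally finite.

The embeddings in \cite{GK,CN} send a vertex $x$ to $\sum_h w_x(h)^\epsilon\delta_h$, where $w_x(h)$ is an integer weight attached to each hyperplane $h$ between $x$ and a basepoint. The weights must change by at most $1$ when $x$ moves along an edge, and for fixed $x$ each positive weight must occur a bounded number of times. In \cite{CN} the weight is the position of $h$ along a normal cube path. The first requirement then rests on the existence, uniqueness and fellow travelling of these paths, due to Niblo and Reeves \cite{NR}, together with a further lemma comparing the cubes in which a hyperplane meets two neighbouring paths. Brodskiy and Sonkin \cite{BS} shortened the numerical estimates and obtained a finer lower bound, but kept the normal cube paths and quoted the comparison lemma.

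Our purpose is to show that all of this machinery can be omitted. We take $w_x(h)$ to be the ordinary edge distance from $x$ to the side of $h$ containing the basepoint. The first requirement becomes the triangle inequality, and the second follows by looking at the last edge of a shortest path (Lemma \ref{key}). We use no medians, convexity or preferred paths, only the basic facts relating hyperplanes to distance and dimension. The shape of the embedding is that of \cite{GK,CN}, and our two estimates follow the pattern of \cite{BS}; what we contribute is the choice of weight and the use of Lemma \ref{key}.

Theorem B can be deduced from Theorem A by the theorem of Guentner and Kaminker, as it is in \cite{CN}. It also follows from Property A for finite dimensional CAT(0) cube complexes, proved by Brodzki, Campbell, Guentner, Niblo and Wright \cite{BCGNW}. \v Spakula and Wright \cite{SW} gave a quick proof of Property A using normal cube paths and the embedding of intervals in Euclidean space. With our weights these tools are not needed either: a product of cosines satisfies Ozawa's criterion for exactness \cite{O} directly.

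Section \ref{cubes} collects the background and section \ref{weights} introduces the weights. The upper and lower estimates for the embeddings occupy sections \ref{Lipschitz} and \ref{compression}, and the two theorems are proved in section \ref{exact}.

\section{CAT(0) cube complexes}\label{cubes}

Throughout, $X$ is a CAT(0) cube complex of finite dimension $n\geq1$, with vertex set $X^{(0)}$ and set of hyperplanes $H$. We write $d$ for the edge path metric on $X^{(0)}$. Because $n$ is finite, $(X^{(0)},d)$ is quasi-isometric to $X$ with its CAT(0) metric \cite[Lemma 2.2]{CS}. Groups act by cubical automorphisms.

Each hyperplane is connected and cuts $X$ into two components, whose vertex sets are its \emph{half spaces}. Two hyperplanes \emph{cross} if each half space of one meets each half space of the other. We need two standard facts, due to Sageev \cite[Section 4]{S}.

\begin{enumerate}
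\item[(H1)] The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$. In particular, exactly one hyperplane separates the ends of an edge.
\item[(H2)] A family of pairwise crossing hyperplanes has at most $n$ members.
\end{enumerate}

The second is the usual description of dimension: crossing hyperplanes intersect, and finitely many pairwise intersecting hyperplanes meet in a cube, of which they are distinct midplanes.

\begin{defi}[\cite{GK}]
Let $(Y,d_Y)$ be an unbounded metric space. A map $f$ from $Y$ to a Hilbert space is \emph{large scale Lipschitz} if $\|f(x)-f(y)\|\leq C\,d_Y(x,y)+D$ for some constants $C,D$ and all $x,y$. For such a map put
\[
\rho_f(r)=\inf_{d_Y(x,y)\geq r}\|f(x)-f(y)\|,\qquad
R_f=\liminf_{r\to\infty}\frac{\log\max\{\rho_f(r),1\}}{\log r}.
\]
The \emph{Hilbert space compression} of $Y$ is the supremum of the numbers $R_f$.
\end{defi}

It follows readily from the definition that the compression is at most $1$ and is invariant under quasi-isometry \cite[Section 2]{GK}.

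\section{Distances to half spaces}\label{weights}

Fix a base vertex $v$. For $h\in H$ let $h^-$ be the half space containing $v$ and $h^+$ the other one. The \emph{weight} of $h$ at a vertex $x$ is
\[
w_x(h)=d(x,h^-).
\]
It is positive exactly when $h$ separates $x$ from $v$, so $w_x$ has finite support. By the triangle inequality,
\begin{equation}\label{triangle}
|w_x(h)-w_y(h)|\leq d(x,y).
\end{equation}

\begin{ex}
In a tree the edges of the geodesic from $x$ to $v$ have weights $1,2,3,\ldots$, as in \cite{GK}. In higher dimensions the weights differ from those of \cite{CN}. Let $x$ and $y$ be opposite corners of a square, and attach an edge joining $y$ to $v$. The hyperplane dual to that edge has weight $3$ at $x$, although it meets the second cube of the normal cube path from $x$ to $v$.
\end{ex}

\begin{lemma}\label{key}
For each vertex $x$ and each integer $k\geq1$, at most $n$ hyperplanes satisfy $w_x(h)=k$.
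\end{lemma}

\begin{proof}
By (H2) it is enough to show that any two such hyperplanes $a\neq b$ cross. We have $x\in a^+\cap b^+$ and $v\in a^-\cap b^-$. Take an edge path of length $k$ from $x$ to a vertex $z\in a^-$, and let $z'$ be the vertex preceding $z$. Since $d(x,z')<k$, we have $z'\in a^+\cap b^+$. Thus $a$ separates the ends of the edge $z'z$, and by (H1) $b$ does not. Hence $z\in a^-\cap b^+$. By symmetry $a^+\cap b^-$ is non-empty too.
\end{proof}

\begin{cor}\label{pair}
Let $x$ and $y$ be vertices and put $r=d(x,y)$.
\begin{enumerate}
\item[(a)] If $r=1$ and $w_x(h)\neq w_y(h)$, then $\{w_x(h),w_y(h)\}=\{k-1,k\}$ for some $k\geq1$. Each $k$ arises from at most $2n$ hyperplanes.
\item[(b)] The hyperplanes separating $x$ from $y$ can be listed as $h_1,\ldots,h_r$ so that one of $w_x(h_j)$, $w_y(h_j)$ is zero and the other is at least $j/(2n)$.
\end{enumerate}
\end{cor}

\begin{proof}
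By Lemma \ref{key} the function $m=\max\{w_x,w_y\}$ takes each positive value at most $2n$ times. Together with \eqref{triangle} this gives (a). For (b), note that if $h$ separates $x$ from $y$ then exactly one of them lies in $h^-$, so the two weights are $0$ and $m(h)\geq1$. List these $r$ hyperplanes in non-decreasing order of $m$. On $h_1,\ldots,h_j$ the values of $m$ lie in $\{1,\ldots,m(h_j)\}$, so $j\leq 2n\,m(h_j)$.
\end{proof}

\section{The Lipschitz embeddings}\label{Lipschitz}

For $0<\epsilon<1/2$ define $f_\epsilon\colon X^{(0)}\to\ell^2(H)$ by
\[
f_\epsilon(x)=\sum_{h\in H}w_x(h)^\epsilon\,\delta_h,
\]
where $(\delta_h)$ is the standard orthonormal basis.

\begin{lemma}\label{upper}
The map $f_\epsilon$ is Lipschitz.
\end{lemma}

\begin{proof}
It suffices to consider adjacent vertices $x,y$. For $k\geq1$ we have $(k-1)^\epsilon\geq(k-1)k^{\epsilon-1}$, that is, $k^\epsilon-(k-1)^\epsilon\leq k^{\epsilon-1}$. So Corollary \ref{pair}(a) gives
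\[
\|f_\epsilon(x)-f_\epsilon(y)\|^2\leq 2n\sum_{k\geq1}\bigl(k^\epsilon-(k-1)^\epsilon\bigr)^2\leq 2n\sum_{k\geq1}k^{2\epsilon-2}<\infty.\qedhere
\]
\end{proof}

\section{Compression of the embeddings}\label{compression}

\begin{lemma}\label{lower}
For all vertices $x,y$ we have $\|f_\epsilon(x)-f_\epsilon(y)\|^2\geq d(x,y)^{1+2\epsilon}/(4n)$.
\end{lemma}

\begin{proof}
Put $r=d(x,y)$ and keep only the coordinates $h_1,\ldots,h_r$ of Corollary \ref{pair}(b). Since $2\epsilon<1$,
\[
\|f_\epsilon(x)-f_\epsilon(y)\|^2\geq\sum_{j=1}^r\Bigl(\frac{j}{2n}\Bigr)^{2\epsilon}\geq\frac1{2n}\int_0^r t^{2\epsilon}\,dt\geq\frac{r^{1+2\epsilon}}{4n}.\qedhere
\]
\end{proof}

\section{Exactness of groups acting on cube complexes}\label{exact}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{upper} and \ref{lower}, $f_\epsilon$ is Lipschitz and $R_{f_\epsilon}\geq1/2+\epsilon$. Letting $\epsilon$ tend to $1/2$ shows that $(X^{(0)},d)$ has Hilbert space compression $1$. The same then holds for $X$, which is quasi-isometric to it.
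\end{proof}

Suppose that $G$ acts properly and co-compactly on a CAT(0) cube complex $X$. Then $X$ is finite dimensional. By the \v Svarc--Milnor lemma \cite[I.8.19]{BH}, $G$ is finitely generated and $g\mapsto gv$ is a quasi-isometry. Theorem A therefore has the following consequence.

\begin{cor}
An infinite group acting properly and co-compactly on a CAT(0) cube complex has Hilbert space compression $1$.
\end{cor}

Finite groups are exact, so Theorem B now follows from the theorem of Guentner and Kaminker quoted in the introduction \cite[Theorem 3.2]{GK}. Their theorem is proved by an approximation argument in the uniform Roe algebra, which produces kernels satisfying the criterion below. We finish by showing that this step can also be omitted, because Corollary \ref{pair} supplies the kernels explicitly.

\begin{thm*}[{Ozawa \cite[Theorem 3]{O}}]
A discrete group $G$ is exact if and only if, for every finite $E\subset G$ and every $\eta>0$, there are a finite $F\subset G$ and a positive definite kernel $u$ on $G\times G$ such that $u(s,t)=0$ when $st^{-1}\notin F$ and $|1-u(s,t)|<\eta$ when $st^{-1}\in E$.
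\end{thm*}

For an integer $N\geq1$ and vertices $x,y$, put
\[
\theta_x(h)=\frac{\pi}{2N}\min\{w_x(h),N\},\qquad
u_N(x,y)=\prod_{h\in H}\cos\bigl(\theta_x(h)-\theta_y(h)\bigr).
\]
All the factors lie in $[0,1]$, and all but finitely many equal $1$. This is the classical formula for the Hellinger affinity of two product measures \cite{K}, applied to the Bernoulli measures with parameters $\sin^2\theta_x(h)$ and $\sin^2\theta_y(h)$.

\begin{lemma}\label{kernel}
The kernel $u_N$ is positive definite, vanishes when $d(x,y)\geq2nN$, and satisfies
\[
0\leq 1-u_N(x,y)\leq\frac{\pi^2n}{4N}\,d(x,y)^2.
\]
\end{lemma}

\begin{proof}
On a finite set of vertices only finitely many hyperplanes have a non-zero weight. There $u_N$ is the Gram matrix of the vectors $\bigotimes_h(\cos\theta_x(h),\sin\theta_x(h))$, with $h$ running over those hyperplanes, so it is positive definite.

If $r=d(x,y)\geq2nN$, the hyperplane $h_r$ of Corollary \ref{pair}(b) contributes the factor $\cos(\pi/2)=0$.

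If $x$ and $y$ are adjacent then, by Corollary \ref{pair}(a), $\theta_x$ and $\theta_y$ differ on at most $2nN$ hyperplanes, each time by $\pi/(2N)$. Hence $\|\theta_x-\theta_y\|^2\leq\pi^2n/(2N)$ in $\ell^2(H)$. For general $x,y$ the triangle inequality now gives
\[
1-u_N(x,y)\leq\sum_{h}\bigl(1-\cos(\theta_x(h)-\theta_y(h))\bigr)\leq\frac12\|\theta_x-\theta_y\|^2\leq\frac{\pi^2n}{4N}\,d(x,y)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Given $E$ and $\eta$, choose $N$ so that $\pi^2n\,d(v,gv)^2<4N\eta$ for all $g\in E$. The set $F=\{g\in G\mid d(v,gv)<2nN\}$ is finite, because the orbit map is a quasi-isometry. Put $u(s,t)=u_N(s^{-1}v,t^{-1}v)$. Since $d(s^{-1}v,t^{-1}v)=d(v,st^{-1}v)$, Lemma \ref{kernel} shows that $u$ satisfies Ozawa's criterion.
\end{proof}

\begin{rem}
Co-compactness served only to make $n$ and $F$ finite. The argument therefore also shows that any group with a metrically proper action on a finite dimensional CAT(0) cube complex is exact, a known consequence of \cite{BCGNW}.
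\end{rem}

\end{document}
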